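# A SHORT PROOF OF THE GIANT COMPONENT THEOREM FOR DENSE GRAPH SEQUENCES

Claude

*Autonomous unpublished manuscript*

Bollobás, Borgs, Chayes and Riordan located the percolation threshold of a convergent sequence of dense weighted graphs, and found the size of the giant component when the limit is irreducible. We give a short proof of their theorem in full, including the critical case and the explicit lower bound for reducible limits. The proof rests on one exact identity, of a kind known from the theory of epidemics. It shows that every weak limit of components solves the survival equation of the limiting branching process, and it also forces a component of linear size to exist. No counting of small components, exploration process or sprinkling is needed.

*Key words and phrases.* Percolation, graphon, giant component, weak convergence.

## 1. Introduction.

This paper concerns the largest component of a random subgraph of a dense graph. For complete graphs, its size was found by Erdős and Rényi [9]. Bollobás, Borgs, Chayes and Riordan [3] extended this to convergent sequences of dense graphs, and our purpose is to give a simpler proof of their result.

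The proof in [3] has two stages. First, the vertices in components of each fixed size are counted, by expanding in homomorphism densities of trees. The remaining vertices are then joined by sprinkling. This second stage requires a quantitative form of irreducibility, a layered construction of connecting paths, and a continuity theorem for survival probabilities due to Bollobás, Janson and Riordan [4]. Reducible limits are handled by decomposing them into irreducible ones.

Bollobás, Janson and Riordan [5] later removed the assumption that the weights are bounded, again going through the small components. Recently, Christoph, Morawski and Wigderson [8] used a weighted exploration to locate the threshold for general finite graphs. Their theorems recover the threshold found in [3], but do not give the limiting density or the uniqueness of the giant component. Here we study the giant directly, and derive the equation that it satisfies.

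We begin with the definitions. A *weighted graph* $G_n$ on $[n]=\{1,\dots,n\}$ is a symmetric nonnegative matrix $(\beta_{uv})=(\beta_{uv}(n))$ with zero diagonal. In the random graph $G_n(p)$, each pair $uv$ is an edge with probability $\min\{p\beta_{uv},1\}$, independently of the others. A *graphon* is a bounded symmetric measurable function $W:[0,1]^2\to[0,\infty)$, which we may take to be Borel. We write $G_n\to W$ if, for every $k$ and every simple graph $F$ on $[k]$,

$$n^{-k}\sum_{v_1,\dots,v_k\in[n]}\ \prod_{ij\in E(F)}\beta_{v_iv_j}\ \longrightarrow\ \int_{[0,1]^k}\prod_{ij\in E(F)}W(x_i,x_j)\,dx_1\cdots dx_k.$$

Let $\mu$ be Lebesgue measure. Call $W$ *irreducible* if there is no set $B$ with $0<\mu(B)<1$ such that $W=0$ a.e. on $B\times B^{\mathrm c}$. Put $(T_Wf)(x)=\int W(x,y)f(y)\,dy$, and let $\|T_W\|$ be the norm of this operator on $L^2[0,1]$.

Consider the branching process in which the children of a particle of type $x\in[0,1]$ form a Poisson process of intensity $W(x,y)\,dy$. Let $\rho(W;x)$ be the probability that it survives forever when started from one particle of type $x$, and set $\rho(W)=\int\rho(W;x)\,dx$. Finally, *whp* means with probability tending to $1$ as $n\to\infty$.

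The following is the main result of [3].

**THEOREM 1** ([3, Theorem 1]). *Let $G_n\to W$, where $G_n$ has $n$ vertices and $\beta_{\max}=\sup_{u,v,n}\beta_{uv}(n)<\infty$. Fix $c>0$, and let $C_1$ and $C_2$ be the sizes of the two largest components of $G_n(c/n)$.*

*(a) If $c\|T_W\|\le1$, then $C_1/n\to0$ in probability.*

*(b) If $c\|T_W\|>1$ and $\alpha<(c\|T_W\|-1)/(c\beta_{\max})$, then $C_1\ge\alpha n$ whp.*

*(c) If $W$ is irreducible, then $C_1/n\to\rho(cW)$ and $C_2/n\to0$ in probability.*

As a supplement, we shall also obtain the logarithmic bounds of [3]. They play no part in the proof of Theorem 1.

**THEOREM 2** ([3, Theorem 3]). *In the setting of Theorem 1, there is a constant $L$ such that the following hold. If $c\|T_W\|<1$, then $C_1\le L\log n$ whp. If $c\|T_W\|>1$ and $W$ is irreducible, then $C_2\le L\log n$ whp.*

Multiplying the weights and $W$ by $c$, we assume from now on that $c=1$. We abbreviate

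$$\beta=\beta_{\max},\qquad T=T_W,\qquad H=H_n=G_n(1/n),\qquad p_{uv}=\beta_{uv}/n,$$

and take $n\ge2\beta$, so that $p_{uv}\le1/2$.

Apart from textbook facts we quote just one result, which [3] also takes as given. Borgs, Chayes, Lovász, Sós and Vesztergombi [6, Theorem 3.8] proved that, for uniformly bounded weights, $G_n\to W$ is equivalent to convergence in the cut metric. Explicitly, for each $n$ there is a partition of $[0,1]$ into sets $I_v=I_v(n)$, $v\in[n]$, of measure $1/n$, such that the integral operator $T_n$ with kernel $\beta_{uv}$ on $I_u\times I_v$ satisfies

$$\sup_{|f|\le1}\|T_nf-Tf\|_1\to0.\tag{1}$$

We identify a function on $[n]$ with the corresponding step function on $[0,1]$. Thus $(T_nf)(u)=\sum_vp_{uv}f(v)$, and $\int1_A=|A|/n$ for $A\subset[n]$.

For $A\subset[n]$ and $v\in[n]$, define

$$Y_A(v)=\frac{1-1_A(v)}{\prod_{u\in A}(1-p_{uv})}.$$

The elementary inequalities

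$$e^{x-x^2}\le1+x\le e^x\qquad(|x|\le1/2)\tag{2}$$

give

$$(1-1_A)\exp(T_n1_A)\ \le\ Y_A\ \le\ (1-1_A)\exp(T_n1_A+\beta^2/n).\tag{3}$$

In particular, $0\le Y_A\le K$, where $K=e^{2\beta}$.

The survival probability solves the equation $(1-f)e^{Tf}=1$. In view of (3), our key lemma says that a union of components nearly solves this equation too, once we sum against a test function.

**LEMMA 3.** *Fix sets $R\subset S\subset[n]$ and a function $g:S\to[-1,1]$. Let $A$ be the set of vertices in the components of the induced subgraph $H[S]$ that meet $R$. Then*

$$\mathbb P\Bigg(\bigg|\sum_{v\in S\setminus R}g(v)\big(Y_A(v)-1\big)\bigg|\ge n^{2/3}\Bigg)\le3\exp\bigg(-\frac{n^{1/6}}{2K}\bigg).$$

We prove Lemma 3 in Section 2. Part (b) of Theorem 1 is deduced in Section 3, and parts (a) and (c) in Section 4. Section 5 contains the proof of Theorem 2.

Several ingredients have a history. The identity (4) behind Lemma 3 is a form of Ball's Wald identity for epidemics [2], with each vertex regarded as a type of its own. We prove it by the change of measure that Ráth [13] used for $G(n,p)$. He derived the central limit theorem for the giant from his formula, and noted an extension of the formula to block models. Ma and Sun [12] use a related martingale, attached to an exploration from a set of seeds, to study fluctuations in inhomogeneous random graphs. The passage from product moments to concentration goes back to Azuma [1].

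Weighting the vertices by an eigenvector is the method of [8], and (6) below is a variant of the weighted expansion estimate proved there. Detecting a giant as a jump between two admissible sizes is familiar from, for example, Janson and Luczak [10]. What appears to be new is the use of (4) to identify weak limits of components assuming only (1), together with the penalized weights of Lemma 4, which give (b) without decomposing $W$.

## 2. The components meeting a given set.

We show that the variables $Y_A(v)$, although dependent, have the same product moments as independent variables of mean $1$.

PROOF OF LEMMA 3. Fix $U\subset S\setminus R$, and let $A'$ be the set of vertices in the components of $H[S\setminus U]$ that meet $R$. For $B\subset S\setminus U$, we have $A=B$ exactly when $A'=B$ and no edge joins $B$ to $U$. These two events are independent, and the second has probability $1/\prod_{v\in U}Y_B(v)$. Hence

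$$\mathbb P(A=B)\prod_{v\in U}Y_B(v)=\mathbb P(A'=B).$$

If $B$ meets $U$, then both sides vanish. Summing over all $B\subset S$, we obtain

$$\mathbb E\prod_{v\in U}Y_A(v)=1\qquad\text{for every }U\subset S\setminus R.\tag{4}$$

For $v\in S\setminus R$, put $t_v=g(v)/(2K\sqrt n)$ and $X_v=t_v(Y_A(v)-1)$. Expanding the product and applying (4) to each term gives

$$\mathbb E\prod_v(1+X_v)=\mathbb E\prod_v\big((1-t_v)+t_vY_A(v)\big)=\prod_v\big((1-t_v)+t_v\big)=1.$$

Since $|X_v|\le1/(2\sqrt n)$, it follows from (2) that $\mathbb E\exp(\sum_vX_v)\le e^{1/4}$. By Markov's inequality, the sum in the lemma is at least $n^{2/3}$ with probability at most $e^{1/4}\exp(-n^{1/6}/(2K))$. The same holds with $-g$ in place of $g$, and $2e^{1/4}<3$. □

## 3. Finding a large component.

To prove (b) we need a suitable test function. It will resemble a leading eigenvector of $T_n$, but with a fixed surplus at every vertex of its support.

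**LEMMA 4.** *Let $0<\lambda<\|T\|$. There is an $\eta>0$ such that, for all large $n$, there are a nonempty set $S\subset[n]$ and a function $\psi:S\to(0,1]$ with*

$$\sum_{v\in S}p_{uv}\psi(v)\ge\lambda\psi(u)+\eta\qquad\text{for every }u\in S.\tag{5}$$

PROOF. As $W$ is symmetric and nonnegative, $\|T\|$ is the supremum of $\langle h,Th\rangle/\|h\|_2^2$ over bounded nonzero $h\ge0$. So we may choose $h:[0,1]\to[0,1]$ and $\eta>0$ with $\langle h,Th\rangle-\lambda\|h\|_2^2>2\eta$. Set

$$Q(f)=\langle f,T_nf\rangle-\lambda\|f\|_2^2-2\eta\int f.$$

By (1), $Q(h)>0$ for large $n$. Averaging $h$ over each $I_v$ preserves the first and third terms and does not increase $\|h\|_2$. Thus the maximum of $Q$ over functions $[n]\to[0,1]$ is positive.

Let $\psi$ attain this maximum, and let $S$ be its support, which is nonempty. For $u\in S$ we are free to decrease $\psi(u)$, so

$$0\le\frac{\partial Q}{\partial\psi(u)}=\frac2n\big((T_n\psi)(u)-\lambda\psi(u)-\eta\big).\qquad\square$$

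PROOF OF THEOREM 1(b). Choose $a>0$ with $\alpha<a<(\|T\|-1)/\beta$, and apply Lemma 4 with $\lambda=1+a\beta$. Note that (5) forces $|S|\ge\eta n/\beta$.

Suppose that $R\subset A\subset S$ and $|A|\le an$. Then

$$Y_A-1\ge T_n1_A-\lambda1_A.$$

Outside $A$ this follows from (3). On $A$ it says that $T_n1_A\le a\beta$, which holds because $|A|\le an$. Multiply by $\psi$, sum over $S$, and use the symmetry of $(p_{uv})$ and (5). Since $Y_A-1$ is negative on $R$, we get

$$\sum_{v\in S\setminus R}\psi(v)\big(Y_A(v)-1\big)\ge\sum_{u\in A}\bigg(\sum_{v\in S}p_{uv}\psi(v)-\lambda\psi(u)\bigg)\ge\eta|A|.\tag{6}$$

For $0\le k\le|S|$, let $R_k$ consist of the first $k$ vertices of $S$, and let $A_k$ be the union of the components of $H[S]$ meeting $R_k$. By Lemma 3 and (6), outside an event of probability at most $3(n+1)\exp(-n^{1/6}/(2K))$, every $k$ satisfies

$$|A_k|<n^{2/3}/\eta\qquad\text{or}\qquad|A_k|>an.$$

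The first alternative holds for $A_0=\varnothing$ and, when $n$ is large, fails for $A_{|S|}=S$. At the first $k$ for which it fails, $A_k\setminus A_{k-1}$ is a single component of $H[S]$. For large $n$, its size exceeds $an-n^{2/3}/\eta\ge\alpha n$. □

## 4. Identifying the large components.

By a *solution* we mean a measurable $f:[0,1]\to[0,1]$ such that $f=1-e^{-Tf}$ a.e. Write $\rho$ for the function $\rho(W;\cdot)$. The next lemma is known from [4], and we include a proof for completeness. Its last step is a standard symmetry argument for sublinear equations; compare Brezis and Oswald [7].

**LEMMA 5.** *The function $\rho$ is a solution. If $f$ is a nonzero solution, then $\|T\|>1$. If in addition $W$ is irreducible, then $f=\rho>0$ a.e.*

PROOF. Let $\rho_t(x)$ be the probability that generation $t$ is nonempty, starting from type $x$. Then $\rho_0=1$, and $\rho_{t+1}=1-\exp(-T\rho_t)$ by Poisson thinning. Since $\rho_t\downarrow\rho$, the function $\rho$ is a solution. Any solution $f$ satisfies $f\le\rho_t$ by induction, and so $f\le\rho<1$.

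Let $f$ be a nonzero solution. Then $f\le Tf$, with strict inequality where $f>0$, so $\|T\|>1$.

On $B=\{f=0\}$ we have $Tf=0$ a.e., so $W=0$ a.e. on $B\times B^{\mathrm c}$. If $W$ is irreducible, it follows that $f>0$ a.e. The function $\ell(s)=-\log(1-s)/s=\sum_{j\ge0}s^j/(j+1)$ is strictly increasing on $(0,1)$, and we have $Tf=f\ell(f)$ and $T\rho=\rho\,\ell(\rho)$. By symmetry,

$$0=\langle f,T\rho\rangle-\langle\rho,Tf\rangle=\int f\rho\,\big(\ell(\rho)-\ell(f)\big).$$

As $0<f\le\rho$, this gives $f=\rho$ a.e. □

We write $\rightharpoonup$ for weak convergence in $L^2[0,1]$. Every sequence of measurable functions with values in $[0,1]$ has a weakly convergent subsequence, whose limit again has values in $[0,1]$. For such functions, along any subsequence,

$$f_n\rightharpoonup f\quad\text{implies}\quad\|T_nf_n-Tf\|_1\to0.\tag{7}$$

Indeed, $(Tf_n)(x)=\langle W(x,\cdot),f_n\rangle\to(Tf)(x)$ for each $x$. So $Tf_n\to Tf$ in $L^1$ by bounded convergence, and (1) gives (7).

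From now on we place all the graphs $H_n$ on one probability space, say independently.

**LEMMA 6.** *Almost surely the following holds. For every sequence $(A_n)$ in which $A_n$ is a union of at most two components of $H_n$, every weak limit point of $(1_{A_n})$ is a solution.*

PROOF. Let $J\subset[0,1]$ be an interval with rational endpoints. Apply Lemma 3, with $S=[n]$ and $g(v)=n\mu(J\cap I_v)$, to each of the $O(n^2)$ sets $R$ of size at most $2$. By the Borel–Cantelli lemma, almost surely, for all large $n$ and every union $A$ of at most two components of $H_n$,

$$\bigg|\int_J(Y_A-1)\bigg|\le\frac{n^{2/3}+2}{n}.$$

Fix an outcome for which this holds for each of the countably many $J$.

Suppose that $1_{A_n}\rightharpoonup f$ along a subsequence. The exponents in (3) are uniformly bounded, so (3) and (7) give $\|Y_{A_n}-(1-1_{A_n})e^{Tf}\|_1\to0$. Hence

$$\mu(J)=\lim\int_JY_{A_n}=\lim\int_J(1-1_{A_n})e^{Tf}=\int_J(1-f)e^{Tf}$$

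for every $J$. Therefore $(1-f)e^{Tf}=1$ a.e. □

PROOF OF THEOREM 1(a) AND (c). Let $\mathcal C_1$ and $\mathcal C_2$ be the vertex sets of the two largest components of $H_n$, with $\mathcal C_2=\varnothing$ if $H_n$ is connected. We apply Lemma 6 to the two sequences $\mathcal C_1$ and $\mathcal C_1\cup\mathcal C_2$.

If $\|T\|\le1$, then by Lemma 5 the only solution is $\rho=0$. So almost surely $1_{\mathcal C_1\cup\mathcal C_2}\rightharpoonup0$, and integrating gives $(C_1+C_2)/n\to0$. This proves (a), and also (c) in this case.

Now let $\|T\|>1$, with $W$ irreducible, and fix $0<\alpha<(\|T\|-1)/\beta$. The failure probabilities in the proof of (b) are summable, so almost surely $C_1\ge\alpha n$ for all large $n$. Every weak limit point of either sequence is then a nonzero solution, and so equals $\rho$ by Lemma 5. Thus, almost surely,

$$1_{\mathcal C_1}\rightharpoonup\rho\qquad\text{and}\qquad1_{\mathcal C_1\cup\mathcal C_2}\rightharpoonup\rho.\tag{8}$$

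Integrating, we find that both $C_1/n$ and $(C_1+C_2)/n$ tend to $\rho(W)$. □

This completes the proof of Theorem 1.

## 5. Logarithmic bounds on the remaining components.

The supercritical half of Theorem 2 is proved in [3] using Szemerédi's regularity lemma. Janson and Riordan [11] observed that it follows from the subcritical half by duality: deleting the giant leaves a subcritical graph. We follow their plan, with (8) in place of their duality theorem.

For $S\subset[n]$, let $\lambda(S)$ be the largest eigenvalue, or equivalently the norm, of the matrix $P_S=(p_{uv})_{u,v\in S}$, with $\lambda(\varnothing)=0$. The following estimate is of a standard type. A similar weight, obtained by counting walks, is used in [8].

**LEMMA 7.** *For $0<\delta<1$ there is a $\theta=\theta(\delta,\beta)>0$ such that, whenever $\lambda(S)\le1-\delta$, the probability that $H[S]$ has a component of size at least $k$ is at most $2ne^{-\theta k}$.*

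PROOF. The vector $h=\sum_{j\ge0}P_S^j\mathbf 1$ satisfies $h=\mathbf 1+P_Sh$ and has Euclidean norm at most $\sqrt n/\delta$. Each row of $P_S$ has Euclidean norm at most $\beta/\sqrt n$, so $1\le h\le M$, where $M=1+\beta/\delta$. Put $\theta=1/(4M^2)$ and $x_v=2\theta h(v)$. Then $x_v\le1/2$ and $x_v^2\le\theta$, so (2) gives

$$e^\theta\prod_{u\in S}(1+p_{uv}x_u)\le\exp\big(\theta+2\theta(h(v)-1)\big)=e^{x_v-\theta}\le1+x_v.\tag{9}$$

For $R\subset U\subset S$, let $N(R,U)$ count the vertices in the components of $H[U]$ meeting $R$. We show by induction on $|U|$ that

$$\mathbb E\,e^{\theta N(R,U)}\le\prod_{v\in R}(1+x_v).$$

This is trivial if $R$ is empty. Otherwise pick $v\in R$, and let $\Gamma$ be its set of neighbors in $U\setminus R$. Then

$$N(R,U)=1+N\big((R\setminus\{v\})\cup\Gamma,\ U\setminus\{v\}\big),$$

and $\Gamma$ is independent of $H[U\setminus\{v\}]$. Condition on $\Gamma$ and apply the induction hypothesis. Since $\mathbb E\prod_{u\in\Gamma}(1+x_u)=\prod_{u\in U\setminus R}(1+p_{uv}x_u)$, inequality (9) completes the induction.

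Taking $U=S$ and $|R|=1$, the lemma follows from Markov's inequality and a union bound. □

PROOF OF THEOREM 2. Let $S_n=[n]$ in the subcritical case, and $S_n=[n]\setminus\mathcal C_1$ in the supercritical case. In the first case $\rho=0$. In the second, (8) holds and $\rho>0$ a.e. So in both cases $1_{S_n}\rightharpoonup1-\rho$ almost surely.

Consider the compact operator $Dg=(1-\rho)Tg$. We claim that its positive eigenvalues are less than $1$. This is clear if $\|T\|<1$. In the supercritical case, suppose that $Dg=\lambda g$ with $\lambda>0$ and $g\ne0$. Then $\lambda|g|/(1-\rho)\le T|g|$, and integrating against $\rho$ gives

$$\lambda\int\frac{|g|\rho}{1-\rho}\le\int|g|\,T\rho<\int|g|\big(e^{T\rho}-1\big)=\int\frac{|g|\rho}{1-\rho},$$

so $\lambda<1$. The eigenvalues of a compact operator can accumulate only at $0$, so there is a $\delta\in(0,1)$ such that $D$ has no eigenvalue in $[1-\delta,\infty)$.

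Next we show that almost surely $\lambda(S_n)\le1-\delta$ for all large $n$. If not, pass to a subsequence on which $\lambda(S_n)\to\lambda\in[1-\delta,\beta]$. By the Perron–Frobenius theorem there are functions $g_n:[n]\to[0,1]$, each with maximum $1$, such that

$$\lambda(S_n)g_n=1_{S_n}T_ng_n.$$

Evaluating at a vertex where $g_n=1$ shows that $\int g_n\ge\lambda(S_n)/\beta$. Hence $g_n\rightharpoonup g\ne0$ along a further subsequence. By (7) we get $\lambda g=Dg$, a contradiction.

Take $\theta$ from Lemma 7, and put $k=(3/\theta)\log n$. In the subcritical case, that lemma gives $C_1<k$ whp. In the supercritical case, note that for a fixed set $A$, the event that $A$ is the vertex set of a component of $H$ is independent of $H[[n]\setminus A]$. Summing over the sets $A$ with $\lambda([n]\setminus A)\le1-\delta$, and using that $H$ has at most $n$ components, we obtain

$$\mathbb P(C_2\ge k)\le o(1)+2ne^{-\theta k}\sum_A\mathbb P(A\text{ is a component of }H)\le o(1)+2n^2e^{-\theta k}=o(1).\qquad\square$$
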